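\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Entanglement entropy across a circle with a finite deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent I derive a non-perturbative lower bound on the universal term $F(A)$ in the entanglement entropy of a planar region in any three-dimensional conformal field theory. It reads $F(A)\geq F_0+C_T\,G(A)$. Here $F_0$ is the value for a disk, $C_T$ is the coefficient of the stress tensor two-point function, and $G(A)$ is an explicit, conformally invariant double integral over the maximal disks inscribed in $A$. The functional $G$ is positive unless $A$ is a disk. For small deformations it reduces to Mezei's formula, so the bound is saturated at second order. For thin strips it gives $\kappa\geq\pi^2C_T/3$, which is $89\%$ of the value in Einstein gravity. For corners it gives $a(\theta)\geq\frac{\pi^2C_T}{6}\cos^2\frac\theta2/\sin\frac\theta2$, which improves on the bound of Bueno and Witczak-Krempa at every angle $\theta<\pi$ and has the correct pole at $\theta=0$. The derivation uses strong subadditivity to compare $A$ with regions bounded by cuts of light cones.
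\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{Introduction}

In the vacuum of a three-dimensional conformal field theory (CFT), the entanglement entropy (EE) of a region $A$ is
\begin{equation}\label{Fdef}
S(A)=c_0\,\frac{\text{length}(\partial A)}{\delta}-F(A)+\dots\,,
\end{equation}
where $\delta$ is a short distance cutoff. The term $F(A)$ is universal. Its value $F_0$ for a disk decreases along renormalization group flows~\cite{CH}. For other shapes $F(A)$ is nonlocal and depends on the details of the theory. This paper asks how much of the shape dependence is forced by $C_T$, the coefficient of the stress tensor two-point function.

Allais and Mezei conjectured that the sphere minimizes the universal term~\cite{AM}. Mezei computed the second order change under a small deformation, in holographic theories of any dimension $d$, and found $C_T$ times a non-negative functional of the shape~\cite{Mezei}. Faulkner, Leigh and Parrikar then derived this formula for all CFTs~\cite{FLP}. In $d=3$, Bueno, Casini, Lasso Andino and Moreno showed that $F(A)\geq F_0$ for every shape~\cite{BCLM}.

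The results of~\cite{Mezei,FLP} are quantitative, but they hold only for infinitesimal deformations. The result of~\cite{BCLM} holds for all deformations, but it does not say how large $F(A)-F_0$ must be. The only bound I know that involves both $C_T$ and a finite deformation is the corner bound of Bueno and Witczak-Krempa~\cite{BWK}.

Here I show that for an arbitrary shape
\begin{equation}\label{Main}
F(A)\geq F_0+C_T\,G(A)\,,
\end{equation}
where $G$ is an explicit geometric functional whose leading term near the disk is Mezei's formula. The perturbative formula is therefore the leading term of an inequality that holds at any amplitude.

I work in $d=3$ throughout. In $d=4$ the universal term is already known for every shape~\cite{Solodukhin}. In $d=5$ it is not bounded below~\cite{Anastasiou,Bueno5d}, so no analog of~\eqref{Main} exists.

\subsection{Summary of results}

Let $A$ be the interior of a simple closed plane curve that is piecewise real analytic and has a continuous tangent. An open disk in $A$ is \emph{maximal} if no larger disk in $A$ contains it. The maximal disks form a finite tree $T$, and their centers form the medial axis of $A$~\cite{CCM}. For maximal disks with centers $z,z'$ and radii $r,r'$, define
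\begin{equation}\label{Defs}
d\mu=\frac{\sqrt{|dz|^2-dr^2}}{r}\,,\qquad
\chi=\frac{(r+r')^2-|z-z'|^2}{4rr'}\,,\qquad
u=2\chi\,\big|\partial_\mu\partial_{\mu'}\log\chi\big|\,.
\end{equation}
The first quantity is a line element on $T$. The second is positive exactly when the two disks overlap, and for distinct overlapping disks $u>1$. The main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{In any three-dimensional CFT with the standard properties (i)--(iv) of Sec.~\ref{sec:input}, the inequality~\eqref{Main} holds with}
\begin{equation}\label{Gdef}
G(A)=\frac{\pi^2}{24}\iint_{T\times T,\ \chi>0}d\mu\,d\mu'\;\frac{M(u)}{\chi}\,,\qquad
M(u)=u\log\frac{u+1}{u-1}-2\,.
\end{equation}

All the quantities in~\eqref{Defs} are M\"obius invariant.\footnote{The measure $\mu$ is Thurston's bending measure on the boundary of the hyperbolic convex hull of the complement of $A$~\cite{EM}. The function $M$ is the one in Riera's formula for the Weil--Petersson metric~\cite{Riera}. Neither fact is used below.} Since $M(u)=\sum_{k\geq1}\frac{2}{2k+1}u^{-2k}$ is positive, $G(A)>0$ unless $A$ is a disk. Moreover, any part of $T$ gives a valid bound by itself.

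The bound is sharp near the disk. Take the curve $|p|=1+\epsilon f(\phi)$, with $f$ real analytic and $f=\pi^{-1/2}\sum_\ell\big(f^{(c)}_\ell\cos\ell\phi+f^{(s)}_\ell\sin\ell\phi\big)$. I show that
\begin{equation}\label{Sharp}
G=\epsilon^2\,\mathcal Q(f,f)+O(\epsilon^3)\,,\qquad
\mathcal Q(f,f)=\frac{\pi^3}{24}\sum_\ell(\ell^3-\ell)\Big[\big(f^{(c)}_\ell\big)^2+\big(f^{(s)}_\ell\big)^2\Big]\,.
\end{equation}
Mezei's formula in $d=3$ is $F=F_0+\epsilon^2C_T\mathcal Q(f,f)+O(\epsilon^3)$. The two sides of~\eqref{Main} thus agree at second order for every $f$, and the constant in~\eqref{Gdef} cannot be increased.

Far from the disk, the theorem gives new constraints on CFT data. Suppose that $A$ contains a straight channel of width $w$ and length $L\geq w$. By this I mean that $T$ contains disks of diameter $w$ centered along a straight segment of length $L$. Then, whatever the rest of $A$ looks like,
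\begin{equation}\label{Channel}
F(A)\geq F_0+\frac{\pi^2C_T}{3}\left(\frac Lw-1+\frac{\pi^2}{12}\right).
\end{equation}
The strip coefficient $\kappa$ is defined by $F\simeq\kappa L/w$ for $L\gg w$. It therefore obeys
\begin{equation}\label{Kappa}
\kappa\geq\frac{\pi^2}{3}\,C_T\,.
\end{equation}
A corner of angle $\theta$, rounded off at a small scale $r_0$, contributes $a(\theta)\log(1/r_0)$ to $F$. I find
\begin{equation}\label{Corner}
a(\theta)\geq\frac{\pi^2C_T}{6}\,\frac{\cos^2(\theta/2)}{\sin(\theta/2)}\,.
\end{equation}

The theorem extends to any topology. Let a region $V$ be bounded by disjoint curves, the $i$-th of which divides the Riemann sphere into $A_i$ and $A_i^c$. Then
\begin{equation}\label{Topology}
F(V)\geq\sum_i\Big[F_0+C_T\max\big\{G(A_i),G(A_i^c)\big\}\Big]\,,
\end{equation}
where $G$ of an unbounded region is defined by M\"obius invariance. This strengthens the bound of $F_0$ per boundary curve found in~\cite{BCLM}.

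In Sec.~\ref{sec:FT} I list the field theory input and compare~\eqref{Kappa} and~\eqref{Corner} with known results. In Sec.~\ref{sec:proof} I prove the theorem and then evaluate $G$ to obtain~\eqref{Sharp}--\eqref{Corner}.

\section{Relation to field theory results}\label{sec:FT}

\subsection{Field theory results for EE}\label{sec:input}

I use four known properties of $F$.

\medskip
\noindent(i) \emph{Symmetry.} $F$ is defined for regions with a spacelike boundary. It is conformally invariant and takes the same value on a region and its complement. Regions that reach infinity are understood on the cylinder $\mathbb R\times S^2$.

\medskip
\noindent(ii) \emph{Strong subadditivity.} Let $X$ and $Y$ lie on a common Cauchy surface, which may have null parts, as in~\cite{CH}. The length terms in~\eqref{Fdef} cancel, and strong subadditivity reads
\begin{equation}\label{SSA}
F(X\cup Y)-F(X)\geq F(Y)-F(X\cap Y)\,.
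\end{equation}

\noindent(iii) \emph{Second order expansion}~\cite{FLP}. Write the metric as $dx^+dx^-+dy^2$, with $x^\pm=x\pm t$. Let $D[\zeta^+,\zeta^-]$ be the half plane $x<0$ with its boundary moved to $x^\pm=\zeta^\pm(y)$, and let $F[\zeta^+,\zeta^-]$ be its universal term. As $\zeta^\pm\to0$ within any finite-dimensional space of smooth, compactly supported profiles,
\begin{equation}\label{FLPexp}
F[\zeta^+,\zeta^-]=F_0+C_T\,Q(\zeta^+,\zeta^-)+o(\zeta^2)\,.
\end{equation}
Here $Q$ is bilinear, and for profiles with disjoint supports
\begin{equation}\label{Qdef}
Q(g,h)=\frac{\pi^2}{4}\iint dy\,dy'\,\frac{g(y)\,h(y')}{(y-y')^4}\,.
\end{equation}
This is Eq.~(6) of~\cite{FLP} at $d=3$, which includes timelike deformations. Boost invariance forbids terms of any other form at this order. The contact terms in $Q$ will not be needed.

\medskip
\noindent(iv) \emph{Minimality of the disk}~\cite{BCLM}. Every simply connected planar region has $F\geq F_0$.

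\medskip
I apply these properties to piecewise smooth curves with a continuous tangent. Thus I make the usual assumption that $F$ is continuous when a finite jump in curvature is smoothed out. No curve with a corner enters the proof of the theorem. As is customary, I take the existence of $F$ with these properties as given and do not construct it from field theory axioms.

\subsection{Relation to earlier bounds}

Casini, Huerta and Leitao applied strong subadditivity to boosted wedges and found $a''+a'/\sin\theta\geq0$~\cite{CHL}. Integrating this from the smooth limit gives the bound of~\cite{BWK}. In terms of $\omega=\log[1/\sin(\theta/2)]$, that bound and~\eqref{Corner} are, respectively,
\begin{equation}
a\geq\frac{\pi^2C_T}{3}\,\omega\qquad\text{and}\qquad a\geq\frac{\pi^2C_T}{3}\,\sinh\omega\,.
\end{equation}
The new bound is stronger for every $0<\theta<\pi$. The difference is qualitative at small angles, where $a\simeq\kappa/\theta$. The earlier bound grows only logarithmically there and does not constrain $\kappa$, while~\eqref{Corner} has a pole that reproduces~\eqref{Kappa}. I am not aware of a previous general lower bound on $\kappa/C_T$. Lanzetta, Moult and Wang recently derived a convexity condition on the corner R\'enyi entropies of integer index from reflection positivity~\cite{LMW}. As they point out, their argument does not apply directly to EE.

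The table compares the bounds with published values. Those of $\kappa$ and $C_T$ are collected in~\cite{BCLM}, and those of $a(\pi/2)/C_T$ in~\cite{BWK}.
\begin{center}
\begin{tabular}{l|cc|ccc}
 & \ bound of~\cite{BWK}\ & \ this paper\ & \ Einstein gravity\ & \ Dirac fermion\ & \ free scalar\ \\ \hline
$\kappa/C_T$ & none & $3.29$ & $3.71$ & $3.80$ & $4.18$\\
$a(\pi/2)/C_T$\ \ & $1.140$ & $1.163$ & $1.222$ & $1.226$ & $1.245$
\end{tabular}
\end{center}

Two ideas in the proof come from earlier work. The comparison of a region with an inscribed disk that osculates its boundary is due to~\cite{BCLM}. The use of a boost to shrink a finite cut of a null plane is due to Casini, Test\'e and Torroba~\cite{CTT,CTT2}. I replace the inscribed disk by the largest cut of its light cone that fits in the causal domain of the region. The first variation of $F$ vanishes for the disk, but for the cut it is positive and fixed exactly by $C_T$. I then integrate this variation along the medial axis.

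\section{EE of a circle with a finite deformation}\label{sec:proof}

\subsection{Maximal disks}\label{sec:disks}

I use the following result of Choi, Choi and Moon~\cite{CCM}. For a simply connected domain with piecewise real analytic boundary, the maximal disks form a tree with finitely many vertices and edges. Each edge is real analytic and is $C^1$ up to its ends. After adding finitely many vertices if necessary, each disk in the interior of an edge touches $\partial A$ at exactly two points. There $|dr|<|dz|$, so $\mu$ is a good parameter.

Represent a disk $D$ by the function
\begin{equation}
n(p)=\frac{r^2-|p-z|^2}{2r}\,,
\end{equation}
which is positive in $D$. The half plane $x<0$ has $n=-x$. The functions $\alpha|p|^2+\beta\cdot p+\gamma$ form a four-dimensional space with the Lorentzian quadratic form $|\beta|^2-4\alpha\gamma$. In this form
\begin{equation}\label{Products}
n\cdot n=1\,,\qquad n\cdot n'=2\chi-1\,,\qquad dn\cdot dn=d\mu^2\,.
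\end{equation}
A M\"obius map multiplies $n(p)$ by its local scale factor at $p$ and preserves the quadratic form. This proves the invariance of $G$.

Along an oriented edge, $v=dn/d\mu$ satisfies $v\cdot v=1$ and $v\cdot n=0$. On $\partial D$ the function $v$ is the outward velocity of the circle. It vanishes at the two contact points, because $n\leq0$ on $\partial A$ for all inscribed disks. These points divide $\partial D$ into a \emph{front arc}, where $v>0$, and a \emph{back arc}, where $v<0$.

The maximal disks have the following separation property, a form of the domain decomposition of~\cite{CCM}:
\begin{equation}\label{Sep}
D\ \text{lies on the path in $T$ from $D_1$ to $D_2$}\quad\Longrightarrow\quad D_1\cap D_2\subset D\,.
\end{equation}
To see this, let $D$ be interior to an edge. Then $A\setminus\bar D$ has two components, one along each arc. For any other maximal disk $D'$, the set $D'\setminus\bar D$ is nonempty and connected, so it lies in one component. This component does not change as $D'$ moves in $T\setminus\{D\}$, and it differs for the neighbors of $D$ on its two sides. Hence $D_1\cap D_2\subset\bar D$, and since $D_1\cap D_2$ is open, \eqref{Sep} follows. The case of a vertex follows by continuity.

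One consequence will be used twice: \emph{the front arc of $D$ meets no disk that lies behind $D$ in the tree.} Indeed, each point of the arc lies in the disks just ahead of $D$, but not in $D$.

I now grow $A$ from a disk. Start at a vertex of $T$ and traverse the edges one at a time, each beginning at a vertex that has already been reached. Let $s\in[0,s_{\max}]$ be the $\mu$-length covered. Denote the current disk by $D_s$, the subtree covered by $T_s$, and the union of its disks by $A_s$. Then $A_0$ is a disk and $A_{s_{\max}}=A$. Each $A_s$ is bounded by arcs of $\partial A$ and by circular arcs tangent to them. For $s$ interior to an edge, one of these is the front arc of $D_s$.

Let $s$ and $s+\eta$ belong to the same edge, with $\eta>0$, and let $B$ be the union of the disks between them. By~\eqref{Sep}, $A_s\cap B=D_s$ and $A_s\cup B=A_{s+\eta}$. Properties (ii) and (iv) give
\begin{equation}\label{Mono}
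F(A_{s+\eta})-F(A_s)\geq F(B)-F_0\geq0\,.
\end{equation}
So $F(A_s)$ is nondecreasing. The goal is to bound its rate of growth from below.

\subsection{EE near a null cut}

The curve $x^+=g(y)$, $x^-=0$ is a cut of a null plane. Let $g,h,k$ be smooth and compactly supported, with the supports of $g$ and $h$ disjoint. I do \emph{not} assume that $g$ is small. By boost invariance,
\begin{equation}
F[\zeta^+,\zeta^-]=F[\lambda\zeta^+,\zeta^-/\lambda]\qquad\text{for all }\lambda>0\,.
\end{equation}
Setting $\zeta^-=0$ and sending $\lambda\to0$, and likewise for $\zeta^+=0$, gives the known result~\cite{CTT,CTT2}
\begin{equation}\label{Markov}
F[g,0]=F[0,g]=F_0\,.
\end{equation}
The same boost determines the first variation off the null plane. With $\lambda=\sqrt\eta$,
\begin{equation}
F[g+\eta k,\eta h]=F\big[\sqrt\eta\,g+\eta^{3/2}k,\sqrt\eta\,h\big]\,.
\end{equation}
Both profiles on the right are small, so~\eqref{FLPexp} applies. Repeating the argument with $x^+$ and $x^-$ exchanged, I obtain
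\begin{equation}\label{Linear}
\begin{split}
F[g+\eta k,\eta h]&=F_0+\eta\,C_T\,Q(g,h)+o(\eta)\,,\\
F[\eta h,g]&=F_0+\eta\,C_T\,Q(g,h)+o(\eta)\,.
\end{split}
\end{equation}
The response to $h$ is exactly linear in the finite cut $g$. This is how $C_T$ enters at finite deformations.

\subsection{Growth of the universal term}

Fix $s$ in the interior of an edge and write $D=D_s$. By a M\"obius map, send the contact points to $0$ and $\infty$, the disk $D$ to the half plane $x<0$, and the front arc to $y<0$. Since $v$ is orthogonal to $n$, has unit norm and vanishes at $0$ and $\infty$,
\begin{equation}\label{Frame}
n=-x\,,\qquad v=-y\,.
\end{equation}
I label the points of $\partial D$ by $y$.

Let $\Delta(y,\rho)$ be the disk of diameter $\rho$ that is tangent to $D$ from the outside at $y$. Its function is $x-|p-(0,y)|^2/\rho$, whose product with another disk $n'$ is $-n\cdot n'+2n'(y)/\rho$. If $y\in D'$, then $\Delta(y,\rho)\subset D'$ for small $\rho$. This remains true until the circles touch, which happens when the product equals $1$. The largest allowed diameter is therefore $n'(y)/\chi$. Define
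\begin{equation}\label{gs}
\rho_y(D')=\begin{cases}n'(y)/\chi& y\in D'\,,\\ 0&\text{otherwise}\,,\end{cases}
\qquad\qquad g_s(y)=\sup_{D'\in T_s}\rho_y(D')\,.
\end{equation}
The function $g_s$ is lower semicontinuous and vanishes on the front arc. Also, $\Delta(y,\rho)\subset A_s$ whenever $\rho<g_s(y)$. I claim that
\begin{equation}\label{Rate}
\liminf_{\eta\to0^+}\frac{F(A_{s+\eta})-F(A_s)}{\eta}\geq C_T\,R(s)\,,\qquad
R(s)=\frac{\pi^2}{2}\int_{\rm back}\!dy\int_{\rm front}\!dy'\,\frac{g_s(y)\,v(y')}{|y-y'|^4}\,.
\end{equation}

Choose smooth functions $g,h\geq0$ with compact supports in $y>0$ and $y<0$ respectively. Require $g<g_s$ on the support of $g$, and $h<|y|$ on the support of $h$. Fix $0<\nu<1$ and set $k=\nu h$. For small $\eta$ the following statements hold.
\begin{itemize}
\item The cap $\{0\leq x<\eta h(y)\}$ lies in $D_{s+\eta}$, because $n_{s+\eta}=-x-\eta y+O(\eta^2)$ on compact sets. By~\eqref{Sep}, the cap is disjoint from $A_s$.
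\item The disks $\Delta(y,\eta k(y))$ lie in the cap. Across such a disk $h$ changes by a relative amount $O(\eta)$, while $\nu<1$ is fixed.
\item The disks $\Delta(y,g(y))$ lie in $A_s$.
\end{itemize}

To apply~\eqref{SSA} I need common Cauchy surfaces. For a profile $\zeta\geq0$, let
\begin{equation}
\tau_\zeta(p)=\max\Big\{0,\ \sup_y\Big[\tfrac12\zeta(y)-\big|p-\big(\tfrac12\zeta(y),y\big)\big|\Big]\Big\}\,.
\end{equation}
This function is $1$-Lipschitz and vanishes outside the disks $\Delta(y,\zeta(y))$. Each term in the supremum is at most $x$, so $\tau_\zeta=\frac12\zeta(y)$ at the point $(\frac12\zeta(y),y)$. Hence the graph $t=\tau_\zeta$ contains the cut $(x^+,x^-)=(\zeta,0)$, and the graph $t=-\tau_\zeta$ contains the cut $(0,\zeta)$.

By the statements above, $\tau_{\eta k}$ and $\tau_g$ are nonzero on disjoint sets. The two surfaces $t=\tau_{\eta k}\pm\tau_g$ are therefore achronal Cauchy surfaces. Both agree with $t=0$ on $D$, on the outer edge of the cap, and on the part of $\partial A_s$ not covered by the cap.

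Write $A_s[\zeta^+,\zeta^-]$ for $A_s$ with its front arc moved to $x^\pm=\zeta^\pm$. I apply~\eqref{SSA} three times, with $B$ as in~\eqref{Mono}:
\begin{center}
\begin{tabular}{c|cccc}
surface & $X$ & $Y$ & $X\cap Y$ & $X\cup Y$\\ \hline
$t=\tau_{\eta k}-\tau_g$\ \ & $A_s$ & $D[\eta k,g]$ & $D[0,g]$ & $A_s[\eta k,0]$\\
$t=\tau_{\eta k}+\tau_g$\ \ & $A_s[\eta k,0]$ & \ $D[g+\eta h,\eta h]$\ & \ $D[g+\eta k,0]$\ & \ $A_s[\eta h,\eta h]$\\
$t=0$ & \ $A_s[\eta h,\eta h]$\ & $B$ & $D[\eta h,\eta h]$ & $A_{s+\eta}$
\end{tabular}
\end{center}
The unions and intersections can be read off by projecting to the $(x,y)$ plane. In the first two rows I evaluate the right side of~\eqref{SSA} with~\eqref{Markov} and~\eqref{Linear}. In the third row I use $F(B)\geq F_0$ and~\eqref{FLPexp}. This gives
\begin{equation}
\begin{split}
F(A_s[\eta k,0])-F(A_s)&\geq\nu\,\eta\,C_T\,Q(g,h)+o(\eta)\,,\\
F(A_s[\eta h,\eta h])-F(A_s[\eta k,0])&\geq\eta\,C_T\,Q(g,h)+o(\eta)\,,\\
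F(A_{s+\eta})-F(A_s[\eta h,\eta h])&\geq O(\eta^2)\,.
\end{split}
\end{equation}
The sum shows that the left side of~\eqref{Rate} is at least $(1+\nu)\,C_T\,Q(g,h)$. Now let $\nu\to1$, let $h$ increase to $|y|$, and let $g$ increase to $g_s$. The last step is possible because $g_s$ is lower semicontinuous. Monotone convergence gives~\eqref{Rate}.

A nondecreasing function increases by at least the integral of its derivative. So~\eqref{Mono} and~\eqref{Rate} imply
\begin{equation}\label{Integrated}
F(A)-F_0\geq C_T\int_0^{s_{\max}}ds\,R(s)\,.
\end{equation}

\subsection{Simplification of the lower bound}

It remains to show that the integral in~\eqref{Integrated} equals $G(A)$. In the frame~\eqref{Frame} the $y'$ integral in~\eqref{Rate} equals $1/(6y^2)$, so
\begin{equation}\label{Rate2}
R(s)=\frac{\pi^2}{12}\int_0^\infty\frac{dy}{y^2}\,g_s(y)\,.
\end{equation}
I first turn the supremum in~\eqref{gs} into an integral over $T_s$.

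Discard the points $y$ at which $D$ is externally tangent to a disk of $T_s$. There are at most countably many of them. Indeed, $\chi$ is analytic along each edge. If it vanished identically, the point of tangency would be a contact point with $A$ on both of its sides, which is impossible.

For every other $y$, the function $\rho_y$ is continuous on $T_s$ and vanishes at $D$. For $\rho>0$, the set $\{\rho_y\geq\rho\}$ consists of the disks that contain $\Delta(y,\rho)$. By~\eqref{Sep} this set is connected. So, as one moves away from $D$, the function $\rho_y$ rises monotonically along the path to a maximum and rises nowhere else. Orienting $\mu'$ away from $D$, and writing $(\,\cdot\,)_+$ for the positive part, I get
\begin{equation}\label{Additive}
g_s(y)=\int_{T_s}d\mu'\,\big(\partial_{\mu'}\rho_y\big)_+\,.
\end{equation}

Only disks $D'$ with $\chi>0$ contribute. For such a disk let $v'=dn'/d\mu'$. Using~\eqref{Products} and $n(y)=0$,
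\begin{equation}\label{vtilde}
\partial_{\mu'}\frac{n'(y)}{\chi}=\frac{\tilde v(y)}{\chi}\,,\qquad
\tilde v=v'-\frac{n\cdot v'}{1+n\cdot n'}\,(n+n')\,.
\end{equation}
The vector $\tilde v$ is the reflection of $v'$ in the spacelike vector $n+n'$. This reflection sends $n'$ to $-n$ and $n$ to $-n'$. Therefore $\tilde v\cdot\tilde v=1$ and $\tilde v\cdot n=0$.

On the plane, the reflection acts as an inversion. It maps $\partial D'$ to $\partial D$, and the exterior of $D$ to $D'$. With the chosen orientation $D$ lies behind $D'$, so the front arc of $D'$ lies outside $D$. Its image is the arc of $\partial D$ on which $\tilde v>0$, and this arc must then lie inside $D'$. It follows that
\begin{equation}\label{Positive}
\big(\partial_{\mu'}\rho_y\big)_+=\frac{\tilde v(y)_+}{\chi}\,,
\end{equation}
with no further restriction on $y$.

The disk $D'$ does not meet the front arc of $D$. Its closure contains neither contact point of $D$, since otherwise the two maximal disks would be tangent to $\partial A$ at the same point, and hence nested. So $\tilde v>0$ on an interval $(y_1,y_2)$ with $0<y_1<y_2<\infty$. On $\partial D$ the function $\tilde v$ is a quadratic polynomial of unit discriminant, which gives
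\begin{equation}
\tilde v(y)=\frac{(y-y_1)(y_2-y)}{y_2-y_1}\,,\qquad
-v\cdot\tilde v=\frac{y_2+y_1}{y_2-y_1}>1\,.
\end{equation}
On the other hand, \eqref{Products} and~\eqref{vtilde} give
\begin{equation}
v\cdot\tilde v=v\cdot v'-\frac{(v\cdot n')(n\cdot v')}{1+n\cdot n'}=2\chi\,\partial_\mu\partial_{\mu'}\log\chi\,.
\end{equation}
Hence $u=(y_2+y_1)/(y_2-y_1)$, and
\begin{equation}\label{Mint}
\int_{y_1}^{y_2}\frac{dy}{y^2}\,\tilde v(y)=\frac{y_2+y_1}{y_2-y_1}\log\frac{y_2}{y_1}-2=M(u)\,.
\end{equation}
Combining~\eqref{Rate2}, \eqref{Additive}, \eqref{Positive} and~\eqref{Mint},
\begin{equation}
R(s)=\frac{\pi^2}{12}\int_{T_s,\ \chi>0}d\mu'\,\frac{M(u)}{\chi}\,.
\end{equation}
The integrand is symmetric in the two disks, and the integral over $s$ counts each unordered pair once. Thus $\int ds\,R(s)=G(A)$, whatever the order in which the edges were traversed. With~\eqref{Integrated}, this proves the theorem.

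The extension~\eqref{Topology} follows as in~\cite{BCLM}. By subadditivity, $F(V)$ is at least the sum of $F$ over the connected components of $V$. The complement of a component is a disjoint union of simply connected regions, one for each boundary curve. Property (i) and subadditivity then give $F(V)\geq\sum_iF(A_i)$. Finally, I apply the theorem to $A_i$ and to $A_i^c$.

\subsection{Evaluation of the lower bound}

\noindent\emph{Small deformations.} Consider the curve $|p|=1+\epsilon f(\phi)$. Its curvature is $1+O(\epsilon)$, so a disk of radius $1-O(\epsilon)$ rolls freely inside it. Every maximal disk therefore has radius $1+O(\epsilon)$ and center $O(\epsilon)$. All estimates below are uniform in $s$.

Write $\partial D_s$ as $|p|=1+e_s(\phi)$ and $\partial A_s$ as $|p|=1+b_s(\phi)$, so that $b_s=\max_{s'\leq s}e_{s'}$. The function $e_s$ is a combination of $\ell=0,1$ modes, up to a remainder that is $O(\epsilon^2)$ together with its derivatives. The derivative $\dot b_s=\partial_sb_s$ is non-negative and is supported on the front arc, where $b_s=e_s$.

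The bilinear form $\mathcal Q$ of~\eqref{Sharp} is continuous on the product of Sobolev spaces $H^2\times H^1$. Since $b_s$ has a bounded second derivative and $\dot b_s$ is Lipschitz,
\begin{equation}\label{dQ}
\frac{d}{ds}\mathcal Q(b_s,b_s)=2\mathcal Q(b_s-e_s,\dot b_s)+2\mathcal Q(e_s,\dot b_s)\,.
\end{equation}
The form $\mathcal Q$ annihilates the $\ell=0,1$ modes, so the last term is bounded by $O(\epsilon^2)\int d\phi\,\dot b_s$. Its integral over $s$ is $O(\epsilon^3)$.

For the other term I use $\sum_{\ell\in\mathbb Z}|\ell|(\ell^2-1)e^{i\ell\phi}=12/|e^{i\phi}-1|^4$, which holds away from $\phi=0$. The supports of $b_s-e_s$ and $\dot b_s$ meet only at the contact points. There $b_s-e_s$ vanishes quadratically and $\dot b_s$ linearly, so no contact term arises, and
\begin{equation}\label{Kernel}
2\mathcal Q(b_s-e_s,\dot b_s)=\frac{\pi^2}{2}\iint d\phi\,d\phi'\,\frac{(b_s-e_s)(\phi)\;\dot b_s(\phi')}{|e^{i\phi}-e^{i\phi'}|^4}\,.
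\end{equation}

Now compare this with $R(s)$. Both $g_s$ and $v$ scale as lengths under M\"obius maps. The expression~\eqref{Rate} therefore holds in the present frame too, with arc length and chordal distance on $\partial D_s$. These agree with their values on the unit circle up to factors $1+O(\epsilon)$. Up to such factors we also have $v=\dot b_s$ on the front arc, $\chi=1$, and $n_{s'}=e_{s'}-e_s$ on $\partial D_s$. By~\eqref{gs}, it follows that $g_s=(1+O(\epsilon))(b_s-e_s)$.

Both integrands are non-negative, so~\eqref{Kernel} equals $(1+O(\epsilon))R(s)$. Integrating~\eqref{dQ} from $b_0=e_0$ to $b_{s_{\max}}=\epsilon f$ gives
\begin{equation}
\epsilon^2\mathcal Q(f,f)=(1+O(\epsilon))\,G+O(\epsilon^3)\,,
\end{equation}
which is~\eqref{Sharp}.

\medskip
\noindent\emph{Straight channel.} Set $q=\sqrt{(u-1)/(u+1)}$ and define
\begin{equation}\label{Pdef}
P(q)=-\frac{4q\log q}{1-q^2}\,,\qquad\text{so that}\qquad
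\frac{dP}{dq}=\frac{2M}{1-q^2}\,,\quad P(0)=0\,,\quad P(1)=2\,.
\end{equation}
Rescale the channel to width $2$ and length $\Lambda=2L/w\geq2$. Its disks have unit radius, and $\mu$ is the position of the center. For two centers a distance $\xi<2$ apart,
\begin{equation}
\chi=1-\frac{\xi^2}{4}\,,\qquad u=\frac{4+\xi^2}{4-\xi^2}\,,\qquad q=\frac\xi2\,,\qquad\frac M\chi=\frac{dP}{d\xi}\,.
\end{equation}
Keeping only these disks in~\eqref{Gdef}, I find
\begin{equation}
G\geq\frac{\pi^2}{12}\int_0^2d\xi\,(\Lambda-\xi)\frac{dP}{d\xi}
=\frac{\pi^2}{12}\left[2(\Lambda-2)+2\int_0^1dq\,P\right].
\end{equation}
Expanding $1/(1-q^2)$ gives $\int_0^1dq\,P=\sum_{j\geq1}j^{-2}=\pi^2/6$. This proves~\eqref{Channel}, and the limit $L/w\to\infty$ gives~\eqref{Kappa}.

\medskip
\noindent\emph{Corner.} For $0<\theta<\pi$, take the union of the disks with $z=(e^\sigma,0)$ and $r=e^\sigma\sin\frac\theta2$, where $-\Lambda\leq\sigma\leq0$. These are exactly its maximal disks. The region has a single corner of angle $\theta$, rounded at the scale $e^{-\Lambda}$, so $F=a(\theta)\Lambda+O(1)$. With $\xi=|\sigma-\sigma'|$, the definitions~\eqref{Defs} give
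\begin{equation}
d\mu=\cot\tfrac\theta2\,d\sigma\,,\qquad
\chi=1-\cot^2\tfrac\theta2\,\sinh^2\tfrac\xi2\,,\qquad
u+1=\frac{2\cosh^2\frac\xi2}{\chi}\,,\qquad
q=\frac{\tanh\frac\xi2}{\sin\frac\theta2}\,.
\end{equation}
Since $1-q^2=\chi/\cosh^2\frac\xi2$, Eq.~\eqref{Pdef} gives $M/\chi=\sin\frac\theta2\;dP/d\xi$. The range $\chi>0$ corresponds to $0\leq q<1$. Hence
\begin{equation}
G=\frac{\pi^2}{12}\,\cot^2\tfrac\theta2\;\sin\tfrac\theta2\;\big[P(1)-P(0)\big]\,\Lambda+O(1)\,.
\end{equation}
Inserting this in~\eqref{Main} and taking $\Lambda\to\infty$ yields
\begin{equation}
a(\theta)\geq\frac{\pi^2C_T}{6}\,\frac{\cos^2(\theta/2)}{\sin(\theta/2)}\,,
\end{equation}
which is~\eqref{Corner}. It extends to $\pi<\theta<2\pi$ because $a(\theta)=a(2\pi-\theta)$.

\begin{thebibliography}{99}

\bibitem{CH} H.~Casini and M.~Huerta, ``On the RG running of the entanglement entropy of a circle,'' arXiv:1202.5650.

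\bibitem{AM} A.~Allais and M.~Mezei, ``Some results on the shape dependence of entanglement and R\'enyi entropies,'' arXiv:1407.7249.

\bibitem{Mezei} M.~Mezei, ``Entanglement entropy across a deformed sphere,'' arXiv:1411.7011.

\bibitem{FLP} T.~Faulkner, R.~G.~Leigh and O.~Parrikar, ``Shape dependence of entanglement entropy in conformal field theories,'' arXiv:1511.05179.

\bibitem{BCLM} P.~Bueno, H.~Casini, O.~Lasso Andino and J.~Moreno, ``Disks globally maximize the entanglement entropy in $2+1$ dimensions,'' arXiv:2107.12394.

\bibitem{BWK} P.~Bueno and W.~Witczak-Krempa, ``Bounds on corner entanglement in quantum critical states,'' arXiv:1511.04077.

\bibitem{Solodukhin} S.~N.~Solodukhin, ``Entanglement entropy, conformal invariance and extrinsic geometry,'' arXiv:0802.3117.

\bibitem{Anastasiou} G.~Anastasiou, I.~J.~Araya, P.~Bueno, J.~Moreno, R.~Olea and A.~Vilar Lopez, ``Higher-dimensional Willmore energy as holographic entanglement entropy,'' arXiv:2409.19485.

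\bibitem{Bueno5d} P.~Bueno, A.~Fern\'andez Garc\'ia, F.~Gentile, O.~Lasso Andino and J.~Moreno, ``Entanglement entropy and conformal bounds for $d=5$ CFTs,'' arXiv:2604.01436.

\bibitem{CCM} H.~I.~Choi, S.~W.~Choi and H.~P.~Moon, ``Mathematical theory of medial axis transform,'' Pacific J. Math. \textbf{181} (1997) 57.

\bibitem{EM} D.~B.~A.~Epstein and A.~Marden, ``Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces,'' in \emph{Analytical and Geometric Aspects of Hyperbolic Space}, Cambridge University Press (1987).

\bibitem{Riera} G.~Riera, ``A formula for the Weil--Petersson product of quadratic differentials,'' J. Anal. Math. \textbf{95} (2005) 105.

\bibitem{CHL} H.~Casini, M.~Huerta and L.~Leitao, ``Entanglement entropy for a Dirac fermion in three dimensions: vertex contribution,'' arXiv:0811.1968.

\bibitem{LMW} R.~A.~Lanzetta, I.~Moult and Y.~Wang, ``Eye-opening bounds on cusps,'' arXiv:2609.04302.

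\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, ``Modular Hamiltonians on the null plane and the Markov property of the vacuum state,'' arXiv:1703.10656.

\bibitem{CTT2} H.~Casini, E.~Test\'e and G.~Torroba, ``All the entropies on the light-cone,'' arXiv:1802.04278.

\end{thebibliography}

\end{document}
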